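\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\vo}{v_{\rm out}}
\newcommand{\vin}{v_{\rm in}}
\newcommand{\yo}{y_{\rm out}}
\newcommand{\yin}{y_{\rm in}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Sharp Error Bounds for a Billiard Retroreflector}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bachurin, Khanin, Marklof and Plakhov proved that a semi-infinite tube with periodic barriers of size $\eps$ becomes a perfect retroreflector as $\eps\to0$. We find the exact order of the error. The probability that a particle fails to come back with reversed velocity, within distance $\delta$ of its entrance point, is comparable to $\eps+(\eps/\delta)^3$ for all $\eps\le\delta\le1$. In each individual direction, the fraction of particles that leave with a wrong velocity is at most $\eps$, and this is optimal. The proofs represent the trajectories as disjoint curves in a half-plane and compare them with periodic trajectories of rational slope.
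\end{abstract}

\maketitle

\section{Introduction}

A perfect retroreflector sends every ray back in the direction it came from and preserves the image. Bachurin, Khanin, Marklof and Plakhov \cite{BKMP} found a family of polygonal billiards which achieves this in the limit. In this paper we determine how fast the limit is approached.

Their domain is the tube $[0,\infty)\times[0,1]$ with the barriers $\{n\}\times[0,\eps/2]$ and $\{n\}\times[1-\eps/2,1]$, $n=1,2,\ldots$, where $0<\eps<1$. A particle enters at $(0,\yin)$ with velocity $\vin=(\cos\pi\varphi,\sin\pi\varphi)$, $|\varphi|<1/2$, and reflects elastically. If it leaves the tube, it does so at a point $(0,\yo)$ with a velocity $\vo$. We discard the trajectories that hit a corner or the end of a barrier; there are countably many in each direction. Let $\Prob$ be an absolutely continuous probability measure on the initial conditions $(\yin,\varphi)$.

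By \cite[Theorem 1]{BKMP}, for every $\eps$ almost every particle leaves the tube. The main result of that paper, \cite[Theorem 2]{BKMP}, states that for fixed $\delta>0$
\begin{equation}\label{old}
\Prob\{\vo=-\vin,\ |\yo-\yin|<\delta\}\to1\quad\text{as }\eps\to0 .
\end{equation}
Its proof bounds the error by $\eps$ times the number of collisions with barriers. That number is controlled by ergodic theory, and no rate is obtained. The tube was later used by Plakhov \cite{P} to build bounded asymptotic retroreflectors, and Fr\k{a}czek and Ulcigrai \cite{FU} studied the ergodic properties of a related bi-infinite tube. We know of no earlier rate in (\ref{old}).

Our first result needs no averaging over directions. Lebesgue measure is denoted by $|\cdot|$.

\begin{theorem}\label{pointwise}
Fix any $\eps$ and any $\varphi$, and let $E\subset[0,1]$ be the set of $\yin$ for which the particle leaves the tube. Then
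$$
|\{\yin\in E:\ \vo\ne-\vin\}|\le\eps,\qquad \int_E|\yo-\yin|\,d\yin\le2\eps .
$$
For every $\eps$, the supremum over $\varphi$ of the first quantity equals $\eps$.
\end{theorem}

The main result is the sharp form of (\ref{old}). Call $\Prob$ \emph{admissible} if its density is bounded, and is bounded away from zero for $0\le\varphi\le1/4$. Lebesgue measure and the billiard measure $\frac\pi2\cos(\pi\varphi)\,d\yin d\varphi$ are examples. We write $A\ll B$ for $A\le CB$, and $A\asymp B$ for $A\ll B\ll A$. The constants depend at most on $\Prob$.

\begin{theorem}\label{main}
If $\Prob$ is admissible, then for all $\eps\in(0,1)$ and $\delta\in[\eps,1]$
$$
1-\Prob\{\vo=-\vin,\ |\yo-\yin|<\delta\}\asymp\eps+\Big(\frac\eps\delta\Big)^3 .
$$
\end{theorem}

Thus, outside a set of probability $O(\eps)$, the velocity is reversed and the image is accurate to within $\eps^{2/3}$. Neither exponent can be increased. The next two theorems describe the two terms separately.

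\begin{theorem}\label{tail}
If $\Prob$ is admissible and $\eps\le\delta\le1$, then
$$
\Prob\{|\yo-\yin|\ge\delta\}\ll\Big(\frac\eps\delta\Big)^3\Big(1+\delta\log^4\frac{2\delta}\eps\Big).
$$
If also $\delta\le10^{-4}$, then this probability is $\gg(\eps/\delta)^3$.
\end{theorem}

\begin{theorem}\label{constant}
There is a constant $\kappa\in(0,1]$ with the following property. If $\yin$ is uniform and independent of $\varphi$, and the law of $\varphi$ is absolutely continuous, then $\Prob\{\vo\ne-\vin\}\sim\kappa\eps$ as $\eps\to0$.
\end{theorem}

The upper bounds use only the boundedness of the density. The logarithmic term in Theorem \ref{tail} matters only when $\delta\gg\log^{-4}(2/\eps)$. We have not removed it, but it does not affect Theorem \ref{main}. The constant $\kappa$ is obtained as an integral over the space of lattices.

We unfold the tube to a periodic array of flat lenses, the model used by Fr\k{a}czek and Schmoll \cite{FS} to study Eaton lenses. The same reflectors appear, as spin mirrors, in the work of Cannon, Floyd, Parry and Pilgrim \cite{CFPP}. The vector $V(\lambda)$ of Section \ref{long} and formula (\ref{spin}) are a version of their slope function. Trajectories in this model do not cross, and we use this to bound the displacement without counting collisions. Theorems \ref{pointwise}, \ref{tail} and \ref{constant} are proved in Sections \ref{lenses}, \ref{long} and \ref{limit}. Theorem \ref{main} is deduced in Section \ref{last}.

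\section{Reduction to Flat Lenses and Point-Wise Estimates}\label{lenses}

Put $r=\eps/2$ and $\alpha=\tan\pi\varphi$. For $p\in\Z^2$, the \emph{slit} $p$ is the segment $p+\{0\}\times[-r,r]$ in the $(x,y)$-plane. The point $p+(0,s)$ has \emph{offset} $s$. Cut the plane along all slits, and on each of the two banks of each slit identify the offsets $s$ and $-s$. Call the resulting surface $\Sigma$. The two ends of a slit become one point, its \emph{tip}.

This surgery turns a disc around a slit into a disc. Hence $\Sigma$ is homeomorphic to the plane, by a $\Z^2$-equivariant map which is the identity away from the slits. The coordinate $x$ is continuous on $\Sigma$. The group $\Gamma=\{z\mapsto\pm z+p:\ p\in\Z^2\}$ acts on $\Sigma$, and $\Sigma/\Gamma=\R^2/\Gamma$.

A \emph{ray} moves along a straight line until it meets a bank at some offset $s$. It then leaves the same bank at offset $-s$ with the opposite velocity. It is \emph{regular} if it avoids the tips and the midpoints of the banks. Regular rays are continuous curves in $\Sigma$, and distinct regular rays of the same slope are disjoint.

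The map $(x,y)\mapsto(x,\dist(y,2\Z))$ sends the slits in $x>0$ onto the barriers. It sends rays to billiard trajectories, since
$$
\dist(m-s-\alpha t,2\Z)=\dist(m+s+\alpha t,2\Z),\qquad m\in\Z .
$$

Let $u=y-\alpha x$, and use $u$ as the coordinate on the line $L=\{x=1/4\}$. This line bounds the half-plane $\Sigma_+=\{x>1/4\}$. An \emph{arc} is a regular ray segment of slope $\alpha$ which has both ends on $L$ and otherwise lies in $\Sigma_+$. If its ends are $a<b$, put $S(a)=b$ and $S(b)=a$. The involution $S$ is defined on an open set and is locally of the form $u\mapsto{\rm const}-u$, so it preserves measure. It commutes with $u\mapsto u+1$ and depends only on $\alpha$ modulo $1$.

Since arcs are disjoint, their intervals $[a,b]$ are nested or disjoint. Comparing an arc with its translate by $(0,1)$ gives $b-a<1$. By the unfolding,
\begin{equation}\label{fold}
\yo=\dist(S(\yin),2\Z),\qquad |\yo-\yin|\le|S(\yin)-\yin| .
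\end{equation}
Moreover, $\vo=-\vin$ if $S(\yin)\in(0,1)$, and for $\alpha\neq0$ only in this case.

Let $J$ be a point or a closed interval. An arc passes \emph{over} $J$ if $J\subset(a,b)$. Let $h(J)$ be the measure of the set of left ends of such arcs. Periodicity and Fubini's theorem give
\begin{equation}\label{h}
|\{u\in(0,1):S(u)\notin(0,1)\}|=2h(0),\qquad
\int_0^1|S(u)-u|\,du=2\int_0^1h(u)\,du ,
\end{equation}
where on the left $u$ is restricted to the domain of $S$.

The following construction is used twice. The maximum $N$ of $x$ on an arc $\gamma$ is attained on the left bank of some slit $p$, say at offset $\pm w$. Extend $\gamma$ to the points $(0,a)$ and $(0,b)$, and put
$$\gamma^*=p-\gamma .$$
This is a ray segment in $0\le x\le N$ with both ends on $x=N$. It reaches $x=0$ only on right banks of slits, and it meets the right bank of the slit $0$ at offset $\pm w$.

\begin{lemma}\label{span}
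No arc passes over $[-r,r]$. Moreover, $h(0)\le r$.
\end{lemma}

\begin{proof}
Suppose $\gamma$ has ends $a<-r$ and $b>r$. Since $b-a<1$, the segment $\{0\}\times[a,b]$ meets only the slit $0$, and its endpoints lie on no slit. Hence the ray containing $\gamma$ continues into $x<0$ at both ends, and $\gamma^*$ can be prolonged slightly into $x>N$. The prolonged $\gamma^*$ is disjoint from $\gamma$. Otherwise, lying in $x\ge0$, it would be contained in the extended $\gamma$, which does not touch the slit $0$.

Let $W\subset\{x\le N\}$ be the region enclosed by $\gamma$ and $L$. Follow $\gamma^*$ from the slit $0$. It crosses $L$ inside $(a,b)$ and enters $W$. It can leave $W$ only through $(a,b)$. It then reaches $x=0$, where it must meet a slit. This is the slit $0$, so it re-enters $W$. Thus it never reaches $x>N$, a contradiction.

The arcs over $0$ are nested. By the first statement, either all their left ends lie in $[-r,0]$, or all their right ends lie in $[0,r]$. In both cases $h(0)\le r$.
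\end{proof}

The \emph{transverse length} of a polygonal path in $\Sigma$ is the integral of $|du|$ along its segments.

\begin{lemma}\label{barrier}
Suppose that for every $w\in(0,r)$ there is a path of transverse length at most $t$ which starts in $J\subset L$, then stays in $\Sigma_+$, and ends at offset $\pm w$ on the right bank of some slit. Then $h(J)\le t$.
\end{lemma}

\begin{proof}
Fix an arc $\gamma$ over $J$, with $N$ and $w$ as above. Continue the given path along the translate of $\gamma^*$ through its endpoint. This translate lies in $x\ge1$ and reaches $x>N$. Therefore the continued path meets every arc over $J$ which is nested in $\gamma$. At most one arc meets the translate of $\gamma^*$, so all the others meet the original path. Motion along rays preserves $|du|$, so the left ends of these arcs have measure at most $t$. Since the arcs over $J$ are nested, we may take the supremum over $\gamma$.
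\end{proof}

\begin{lemma}\label{onebounce}
Let $m/n$ be a reduced fraction with $1\le n\le\max\{1,1/(2\eps)\}$. Then $h(0)\ge r-|m-n\alpha|$.
\end{lemma}

\begin{proof}
Put $b=m-n\alpha$. We may assume $|b|<r$. A lattice point with $0<x<n$ has $|u|\ge1/n-|b|>3r$. So for $|b|<t<r$ the ray entering at $b-t$ meets only the slit $(n,m)$, and returns at $b+t$. These arcs pass over $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pointwise}]
The first inequality follows from (\ref{h}) and Lemma \ref{span}. It is sharp by Lemma \ref{onebounce} with $m/n=0/1$ and $\alpha\to0$.

For the second inequality it suffices, by (\ref{fold}) and (\ref{h}), to show that $h(u)\le\eps$ for all $u$. If the ray entering at $u$ meets no slit, then no arc passes over $u$. Otherwise follow it to the first slit, move along the left bank to the tip, and then along the right bank to any prescribed offset. The transverse length is at most $2r$, and Lemma \ref{barrier} applies.
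\end{proof}

\section{Distribution of the Displacement}\label{long}

In this section we prove Theorem \ref{tail}. Put
$$\rho(\alpha)=|\{u\in[0,1]:\ |S(u)-u|\ge\delta\}| .$$
In Sections \ref{notation}--\ref{counting} we assume that $\eps$ is irrational, unless stated otherwise.

\subsection{Notation and statement of the two main estimates}\label{notation}

For a primitive vector $\lambda=(n,m)\in\Z^2$ with $n\ge1$, let
$$
\ell(\lambda)=|m-n\alpha|,\qquad G_\lambda=\{z:\ \det(\lambda,z)\in\Z+\tfrac12\}.
$$
Two such vectors are \emph{neighbours} if they form a basis of $\Z^2$. The set $G_\lambda$ is $\Gamma$-invariant and contains no centre or end of a slit. So it defines a union of regular rays of slope $m/n$ in $\Sigma$. Let $c_\lambda$ be its image in the torus $\Sigma/\Z^2$.

\begin{lemma}\label{grid}
The set $c_\lambda$ is a simple closed curve. If $\lambda$ and $\lambda'$ are neighbours, then $c_\lambda$ and $c_{\lambda'}$ meet exactly once, transversally.
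\end{lemma}

\begin{proof}
The double cover $\Sigma/\Z^2\to\R^2/\Gamma$ is branched at the tip and at the three nonzero points of $\frac12\Z^2/\Z^2$. The set $G_\lambda/\Gamma$ is a segment which joins two branch points and contains no others. Its preimage is therefore a simple closed curve. Finally, $G_\lambda\cap G_{\lambda'}=z_0+\Z^2$, where $z_0=(\lambda+\lambda')/2$ lies on no slit.
\end{proof}

One circuit of $c_\lambda$ lifts to a ray segment, called a \emph{period}. Its ends differ by a vector $V(\lambda)\in\Z^2$. We choose the sign so that the \emph{drift} $d(\lambda)=x(V(\lambda))$ is nonnegative. A period has total horizontal length $n$, so $d(\lambda)\le n$.

By Lemma \ref{grid}, for neighbours $\lambda,\lambda'$ the vectors $V(\lambda),V(\lambda')$ form a basis of $\Z^2$, and the rays of $G_\lambda$ and $G_{\lambda'}$ form a topological square grid in $\Sigma$. In particular, the two drifts are not both zero. The vector $V(\lambda+\lambda')$ forms a basis with each of $V(\lambda)$ and $V(\lambda')$, so it equals $\pm V(\lambda)\pm V(\lambda')$. Hence
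\begin{equation}\label{triangle}
d(\lambda+\lambda')\ge d(\lambda')-d(\lambda).
\end{equation}

Let $\alpha\in(0,1)$ be irrational, with partial quotients $a_k$ and convergents $m_k/q_k$, where $q_0=1$. Put $\lambda_k=(q_k,m_k)$. Recall that
$$\lambda_{k+1}=a_{k+1}\lambda_k+\lambda_{k-1},\qquad \ell(\lambda_k)<1/q_{k+1}.$$
Define $k_0$ by $q_{k_0}<1/\eps<q_{k_0+1}$. With the convention $1/0=\infty$, put
$$
d_k=d(\lambda_k),\qquad \eta_k=\min\Big\{\frac1{d_k},\frac{a_{k+1}}{d_{k-1}}\Big\}\quad(k>k_0).
$$

The first estimate says that long arcs require a convergent with small drift which is followed by a large partial quotient. The second counts such convergents.

\begin{proposition}\label{determ}
Let $\delta\le1$ and $k\ge k_0$. If $18\eps+8\sum_{k_0<j\le k}\eta_j\le\delta/6$, then $\rho(\alpha)\ll1/(\delta q_{k+1})$.
\end{proposition}

\begin{proposition}\label{count}
Let $\eps<1/2$ and $H\ge1$, and let $Q$ be a positive integer. Then
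$$
\sum\frac1{\max\{d(\lambda'),H\}}\ll Q^2(Q+H)\log2Q .
$$
The sum is over the neighbours $\lambda=(n,m)$, $\lambda'=(n',m')$ with $0<m<n$, $n'<n$, $Q\le\eps n<2Q$ and $d(\lambda)\le H$.
\end{proposition}

\subsection{The reduction of the upper bound to Propositions \ref{determ} and \ref{count}}

Put $R=\delta/\eps$. The function $\rho$ is $1$-periodic, and $d\varphi=d\alpha/(\pi(1+\alpha^2))$. By (\ref{fold}), it is enough to prove
\begin{equation}\label{goal}
\int_0^1\rho(\alpha)\,d\alpha\ll R^{-3}(1+\delta\log^42R).
\end{equation}
We may assume $R\ge216$. Then $18\eps\le\delta/12$ and $\eps<1/2$.

Since $q_{k+2}\ge2q_k$, there is an absolute constant $c\in(0,1)$ such that
$$8c\sum_{k>k_0}\log^{-2}(2\eps q_k)\le1/12 .$$
Call $k>k_0$ \emph{bad} if $\eta_k>c\delta\log^{-2}(2\eps q_k)$. Take the first $k>k_0$ which is bad or satisfies $\eps q_k\ge R^2$. Proposition \ref{determ} applies to $k-1$, and therefore
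\begin{equation}\label{split}
\rho(\alpha)\ll R^{-3}+\frac1\delta\sum_{k\ {\rm bad},\ \eps q_k<R^2}\frac1{q_k}.
\end{equation}

Let $Q\ge1$ be a power of $2$, and put $H=\log^2(4Q)/(c\delta)$. If $k$ is bad and $Q\le\eps q_k<2Q$, then $d_k<H$ and $a_{k+1}\ge\max\{1,d_{k-1}/H\}$. Consequently
$$
\Big|\alpha-\frac{m_k}{q_k}\Big|<\frac1{a_{k+1}q_k^2}\le\frac{H}{q_k^2\max\{d_{k-1},H\}} .
$$
We sum over the possible pairs $(\lambda_k,\lambda_{k-1})$ using Proposition \ref{count}. These indices $k$ contribute
$$
\ll\Big(\frac\eps Q\Big)^3H\cdot Q^2(Q+H)\log2Q
\ll\eps^3\Big(\frac{\log^32Q}{\delta}+\frac{\log^52Q}{\delta^2Q}\Big)
$$
to the integral of the sum in (\ref{split}). Summation over the powers of two $Q<R^2$ gives (\ref{goal}).

An arc persists, with the same ends, under small changes of $\eps$. So Fatou's lemma extends (\ref{goal}) to rational $\eps$.

\subsection{The proof of Proposition \ref{determ}}

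Suppose $d(\lambda)>0$. Each ray of $G_\lambda$, oriented along $V(\lambda)$, crosses $L$ for a last time. We call this point a \emph{foot} of $\lambda$, and the part of the ray after it a \emph{tail}.

Disjoint tails have their feet in the same order as their ends at infinity, and translations preserve the order at infinity. Thus consecutive rays have consecutive feet. Number the feet $\ldots<u_0<u_1<\ldots$ and put
$$
F_\lambda(u)=i/d(\lambda)\quad\text{for }u_i\le u<u_{i+1}.
$$
We write $\osc=\sup-\inf$.

\begin{lemma}\label{interlace}
If neighbours $\lambda,\lambda'$ have positive drifts $d,d'$, then
$$\osc(F_\lambda-F_{\lambda'})\le1/d+1/d' .$$
\end{lemma}

\begin{proof}
By symmetry we may assume that $V'=V(\lambda')$ has larger slope than $V=V(\lambda)$. Let $C_0$ and $C_0'$ be the rays of $G_\lambda$ and $G_{\lambda'}$ through $z_0$. Put $C_i=C_0+iV'$ and $C_j'=C_0'+jV$. Their feet $u_i$ increase with $i$, and their feet $u_j'$ decrease with $j$. At infinity, each $C_j'$ is above each $C_i$.

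The rays $C_i$ and $C_j'$ cross only at $z_0+iV'+jV$. Their parts after this point are translates of the parts of $C_0$ and $C_0'$ after $z_0$. So there is a constant $D$ such that both parts lie in $\Sigma_+$ exactly when $id'+jd>D$. This is the condition for the two tails to cross. Hence
$$
u_j'<u_i\iff id'+jd>D .
$$
Now let $u_i\le u<u_{i+1}$ and $u_j'\le u<u_{j-1}'$. Then $u'_j<u_{i+1}$ and $u_i<u'_{j-1}$, which gives $D-d'<id'+jd\le D+d$. It remains to note that $F_\lambda(u)-F_{\lambda'}(u)=(id'+jd)/(dd')+{\rm const}$.
\end{proof}

\begin{lemma}\label{height}
Let $\lambda,\lambda'$ be neighbours with $d(\lambda)>0$. If an interval $J$ contains two feet of $\lambda$, then $h(J)\le4(\ell(\lambda)+\ell(\lambda'))$.
\end{lemma}

\begin{proof}
Put $t=\ell(\lambda)+\ell(\lambda')$. Call the components of $\Sigma\setminus(G_\lambda\cup G_{\lambda'})$ \emph{tiles}. A tile projects homeomorphically onto the complement of $c_\lambda\cup c_{\lambda'}$ in $\Sigma/\Z^2$. So it contains exactly one tip, and its closure contains a translate of every point of $\Sigma$. It is a double cover, branched at the tip, of the image in $\R^2/\Gamma$ of the parallelogram
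$$\{s\lambda+s'\lambda':\ |s|,|s'|<1/2\}.$$
By lifting straight segments of this parallelogram, we can join any point of a tile to its tip, inside the tile, by a path of transverse length at most $t$.

Take two consecutive rays of $G_\lambda$ with feet in $J$. The tiles between them are $O_j=O_0+jV(\lambda)$, $j\in\Z$. Number them so that $O_j\subset\Sigma_+$ exactly when $j\ge0$. Start at a point of $O_{-1}$ with $x\le1/4$ and go to the tip of $O_{-1}$. Pass through the common side to the tip of $O_0$. Then go to a point of $\overline{O_0}$ which lies on a right bank and has a prescribed offset. The transverse length of this path exceeds $4t$ by an arbitrarily small amount at most. Keep only the part after its last point on $L$.

The initial point of this part lies between the two feet. Indeed, from the tip of $O_0$ the path can instead be continued through $O_1,O_2,\ldots$. It then stays in $\Sigma_+$, avoids both tails, and tends to infinity between them. Now apply Lemma \ref{barrier}.
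\end{proof}

Let $\mu_k$ be whichever of $\lambda_k,\lambda_{k+1}$ has the larger drift, with $\mu_k=\lambda_{k+1}$ in case of a tie. Put
$$\Delta_k=\osc_u\,(F_{\mu_k}(u)-u).$$

\begin{lemma}\label{induction}
We have $\Delta_{k_0}\le18\eps$, and $\Delta_k\le\Delta_{k-1}+8\eta_k$ for $k>k_0$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_{k_0}=(n,m)$ and $\lambda'=\lambda_{k_0+1}=(n',m')$. Then $n<1/\eps<n'$ and $\ell(\lambda),\ell(\lambda')<\eps$. Since $nr<1/2$, the set $G_\lambda$ misses the slits. Its rays are therefore straight lines, and $V(\lambda)=\lambda$.

The strip between two consecutive lines contains one row of slits $p+\Z\lambda$. A period of $G_{\lambda'}$ starting on one side of the strip ends on the other. The slits of the row that meet any given straight line are consecutive. Hence the reflections of this period, if there are any, alternate between two adjacent slits of the row.

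It follows that $y-m'x/n'$ varies by at most $\eps+1/n'$ along the period. So $u$ varies by at most $\eps+1/n'+\ell(\lambda')\le3\eps$. The period has the same direction at both ends, since it crosses the strip. It reverses direction only within an $x$-interval of length $n$. So $x$ varies along it by at most $d(\lambda')+2n$.

Put $d_*=d(\mu_{k_0})$ and $V_*=V(\mu_{k_0})$. We have shown that for both $\lambda$ and $\lambda'$ there is a period on which $\osc u\le3\eps$ and $\osc x\le3d_*$. In particular,
$$1=|\det(V(\lambda),V(\lambda'))|\le6\eps d_* .$$
The function $u-x\,u(V_*)/d_*$ is invariant under translation by $V_*$. It thus varies by at most $12\eps$ on a whole ray of $G_{\mu_{k_0}}$. It increases by $1/d_*$ under a translation taking each ray to the next. So the feet satisfy $\osc_i(u_i-i/d_*)\le12\eps$, and $\Delta_{k_0}\le12\eps+1/d_*\le18\eps$.

Now let $k>k_0$ and $a=a_{k+1}$. Suppose first that $2ad_k>d_{k-1}$. Compare both $\mu_{k-1}$ and $\mu_k$ with $\lambda_k$ by Lemma \ref{interlace}. This gives
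$$\osc(F_{\mu_{k-1}}-F_{\mu_k})\le4/d_k\le8\eta_k .$$
Suppose next that $2ad_k\le d_{k-1}$. By (\ref{triangle}), the vectors $\lambda_{k-1}+i\lambda_k$, $0\le i\le a$, have drifts at least $d_{k-1}/2\ge d_k$. Hence $\mu_{k-1}=\lambda_{k-1}$ and $\mu_k=\lambda_{k+1}$. Consecutive vectors in this list are neighbours. Applying Lemma \ref{interlace} $a$ times, we obtain
$$\osc(F_{\mu_{k-1}}-F_{\mu_k})\le4a/d_{k-1}=4\eta_k .\qedhere$$
\end{proof}

Under the hypothesis of Proposition \ref{determ}, Lemma \ref{induction} gives $\Delta_k\le\delta/6$. Consecutive feet of $\mu_k$ are then at most $\delta/6$ apart, so each interval $J_i=[i\delta/3,(i+1)\delta/3]$ contains two of them. By Lemma \ref{height}, $h(J_i)\le8/q_{k+1}$. An arc with $b-a\ge\delta$ and an end in $[0,1]$ passes over one of the $O(1/\delta)$ intervals $J_i\subset(-1,2)$. This proves Proposition \ref{determ}.

\subsection{The proof of Proposition \ref{count}}\label{counting}

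Let the straight segment from $z_0=(\lambda+\lambda')/2$ to $z_0+\lambda$ meet the slits $p_1,\ldots,p_K$, in this order. The number $K$ is even, because the symmetry $z\mapsto-z$ of $G_\lambda/\Z^2$ pairs the intersection points. A period of $G_\lambda$ is obtained from this segment by successive point reflections. Composing them, we find
\begin{equation}\label{spin}
\pm V(\lambda)=\lambda+2(p_1-p_2+\ldots-p_K).
\end{equation}
The same formula holds for $\lambda'$.

Fix the sign of $\det(\lambda,\lambda')$. The coprime pair $(n,n')$ then determines $(\lambda,\lambda')$. Use $\lambda,\lambda'$ as a coordinate basis. In these coordinates $z_0=(1/2,1/2)$, and the slit $0$ has the ends $\pm\frac12(-\eps n',\eps n)$.

Divide the pairs $(n,n')$ into \emph{cells} by prescribing $\lfloor\eps n\rfloor$, $\lfloor\eps n'\rfloor$, and the open interval between consecutive Farey fractions of order $2Q$ which contains $n'/n$. Such an interval exists because $n>2Q$. There are $O(Q^2)$ intervals, each of length at most $1/(2Q)$, and there are $Q$ values of $\lfloor\eps n\rfloor$. These data leave $O(1)$ values of $\lfloor\eps n'\rfloor$. So there are $O(Q^3)$ cells.

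Let $(\eps n,\eps n')$ vary as a real parameter in the open convex set which defines a cell. The slits remain disjoint, they never contain $z_0$, and their ends never have a coordinate in $\Z+\frac12$. Hence the ordered list $p_1,\ldots,p_K$ does not change. Moreover, $K$ and the coordinates of the $p_i$ are $O(Q)$. By (\ref{spin}), on each cell
$$
d:=d(\lambda)=|\xi(n,n')|,\qquad d':=d(\lambda')=|\xi'(n,n')|,
$$
where $\xi,\xi'$ are fixed integer linear forms with determinant $\pm1$ and coefficients $O(Q^2)$.

Split the cell into at most four parts according to the signs of $\xi$ and $\xi'$. On each part $(d,d')$ determines $(n,n')$, and
$$
n=sd'+td
$$
with fixed integers $s,t=O(Q^2)$. Here $n\ge Q/\eps$, and $n$ ranges over an interval of length $1/\eps$.

Consider first the pairs with $|s|d'\ge n/2$. Each has weight at most $\min\{1/H,2\eps|s|/Q\}$ in our sum. For each $d\le H$ there are at most $1+1/(\eps|s|)$ values of $d'$. Their total weight is therefore at most
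$$(H+1)(1/H+2/Q)\ll1+H/Q .$$

The remaining pairs satisfy $|t|H\ge n/2$. For each $d'$ there are at most $1+1/(\eps|t|)\le1+2H/Q$ values of $d$. Also $d'\le n'<n\le2|t|H\ll Q^2H$. Summing $1/\max\{d',H\}$ over this range, we see that their total weight is $\ll(1+H/Q)\log2Q$.

Multiplication by the number of cells proves Proposition \ref{count}.

\subsection{The lower bound}

Now $\eps$ is arbitrary and $\eps\le\delta\le10^{-4}$. We construct rays which climb between two almost vertical rows of slits. Choose coprime integers $n_2$ and $d$ with
$$
0.75\le\eps n_2\le0.8,\qquad \frac1{200\delta}\le d\le\frac1{100\delta}.
$$
The range of $n_2$ has length at least $5d$, so there are $\gg1/(\eps\delta)$ choices.

Put $n_1=n_2+d$. Take the Farey neighbours $0\le m_2/n_2<m_1/n_1\le1$, and let $e_i=(n_i,m_i)$. Write
$$b_1=u(e_1),\qquad b_2=-u(e_2),\qquad \beta=b_2-b_1=(n_1+n_2)\alpha-m_1-m_2 .$$
Consider the slopes $\alpha$ for which
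\begin{equation}\label{beta}
\frac{\eps^2}{200\delta}\le\beta\le\frac{\eps^2}{100\delta}.
\end{equation}
They form an interval of length $\gg\eps^3/\delta$. From $n_2b_1+n_1b_2=1$ we get $b_1=(1-n_1\beta)/(n_1+n_2)$. Hence
$$0.6\eps<b_1<b_2<0.7\eps ,$$
and in particular $\alpha\in(0,1)$. Expanding in the basis $e_1,e_2$, we see that
\begin{equation}\label{only}
\{z\in\Z^2\setminus\{0\}:\ 0\le x(z)<n_1+n_2,\ |u(z)|\le\eps\}=\{e_1,e_2\}.
\end{equation}
Thus $\alpha$ determines $n_1$ and $n_2$. So the intervals (\ref{beta}) are disjoint, and their total length is $\gg(\eps/\delta)^2$.

Let a ray leave the right bank of a slit $p$ at offset $s\in(0.2\eps,r)$. By (\ref{only}), we need to check only two slits in each flight. The ray misses $p+e_2$, since $s+b_2>r$, and hits $p+e_1$ at offset $s-b_1$. On the way back it cannot hit $p$, since $2b_1-s>r$. Its offset relative to $p+e_1-e_2$ is $-(s+\beta)$. If $s+\beta<r$, it therefore leaves the right bank of $p+e_1-e_2$ at offset $s+\beta$, and the cycle repeats. If $s+\beta>r$, it flies freely as far as $x=x(p)-n_2$.

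Start with $-d<x(p)\le0$ and $s\in(0.2\eps,0.3\eps)$, omitting the finitely many $s$ which lead to a tip. The ray enters $\Sigma_+$ at $u=u(p)+s$. Let $j$ be the largest integer with $s+j\beta<r$. Then
$$j+1\ge0.2\eps/\beta\ge20\delta/\eps,\qquad jd\le0.3\eps d/\beta\le0.6/\eps<n_2 .$$
The ray makes $j$ cycles in $\Sigma_+$, each of which increases $x$ by $d$. During the next cycle it leaves $\Sigma_+$, and
$$
S(u)-u=2(j+1)b_1-2s\ge0.6\eps(j+1)>\delta .
$$

There are $d$ choices of $p$ modulo $(0,1)$. By (\ref{only}), their entrance intervals are disjoint modulo $1$, and so have total measure $0.1\eps d$. By (\ref{h}) and Lemma \ref{span}, we have $\yo=S(\yin)$ outside a set of measure $\eps$. Since $d\ge50$,
\begin{equation}\label{worst}
|\{\yin:\ |\yo-\yin|\ge\delta\}|\ge0.1\eps d-\eps\gg\eps/\delta .
\end{equation}
Integration over the slopes (\ref{beta}) gives the lower bound $(\eps/\delta)^3$, and Theorem \ref{tail} is proved.

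For a fixed direction, Theorem \ref{pointwise} bounds the left side of (\ref{worst}) by $2\eps/\delta$. The construction shows that the order of this bound is also optimal.

\section{The Limiting Constant}\label{limit}

We prove Theorem \ref{constant}. In the coordinates $(\eps x,u/\eps)$ the rays are horizontal and the slits have length one. Their centres form the unimodular lattice
$$\Lambda_{\eps,\alpha}=\{(\eps n,(m-n\alpha)/\eps):\ n,m\in\Z\}.$$

For any unimodular lattice $\Lambda$ whose unit vertical slits are disjoint, shoot a horizontal ray to the right from $(0,s)$. Let $s'$ be the height of its first return to $x=0$. Put $\chi_\Lambda(s)=1$ if $ss'<0$ and $|s'|\le1/2$, and $\chi_\Lambda(s)=2$ if $ss'<0$ and $|s'|>1/2$. In all other cases put $\chi_\Lambda(s)=0$. Define
$$\Phi(\Lambda)=\int_{-1/2}^{1/2}\chi_\Lambda(s)\,ds .$$
By Lemma \ref{span}, every arc over $0$ has an end in $[-r,r]$. Hence
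$$2h(0)=\eps\,\Phi(\Lambda_{\eps,\alpha}).$$

Let $\nu$ be the Haar probability measure on the space of unimodular lattices. As in \cite[Section 3]{BKMP}, we use two known facts.

\begin{enumerate}
\item If $f$ is bounded and continuous $\nu$-almost everywhere, and $\alpha$ has an absolutely continuous law, then the mean of $f(\Lambda_{\eps,\alpha})$ tends to $\int f\,d\nu$ as $\eps\to0$; see \cite{Ma}.
\item For $\nu$-almost every $\Lambda$, the first return map $T$ of the horizontal flow on $\R^2/\Lambda$ to the unit slit is a weakly mixing exchange of three intervals; see \cite{KS} and \cite[Section 3.2]{BKMP}.
\end{enumerate}

Take $\Lambda$ as in (2), with no nonzero vertical vector, and let $\psi$ be the return time. The map $T^2$ is ergodic. The positions $x$ of the ray after $2,4,\ldots$ flights are the Birkhoff sums of $g=\psi-\psi\circ T$ under $T^2$. Suppose all these sums were positive on a set $A$ of positive measure. Integrating over $A$ the sum up to the first return to $A$, we would get $\int g>0$, which is false. So almost every ray returns to $x=0$.

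For almost every $s$, the returning trajectory is regular and $s'\notin\{0,\pm1/2\}$. Then $\chi_\Lambda(s)$ is unchanged by small perturbations of $\Lambda$. By dominated convergence, $\Phi$ is continuous at $\Lambda$. Now (\ref{h}) and fact (1) give
$$
\eps^{-1}\,\Prob\{\vo\ne-\vin\}\to\kappa:=\int\Phi\,d\nu .
$$
Theorem \ref{pointwise} gives $\kappa\le1$, and (\ref{velocity}) below gives $\kappa>0$.

\section{Proof of Theorem \ref{main}}\label{last}

Consider the intervals $|\alpha-m/n|<\eps/(4n)$, where $m/n$ is reduced and $n\le\max\{1,1/(2\eps)\}$. They are disjoint and cover a subset of $[0,1]$ of measure $\gg1$. On them $2h(0)\ge\eps/2$, by Lemma \ref{onebounce}. Together with (\ref{h}) and Theorem \ref{pointwise}, this shows that for admissible $\Prob$
\begin{equation}\label{velocity}
\Prob\{\vo\ne-\vin\}\asymp\eps .
\end{equation}

Almost every particle leaves the tube, by \cite[Theorem 1]{BKMP}. So the quantity in Theorem \ref{main} is comparable to
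$$\Prob\{\vo\ne-\vin\}+\Prob\{|\yo-\yin|\ge\delta\}.$$
The upper bound follows from (\ref{velocity}) and Theorem \ref{tail}, because for $R=\delta/\eps\ge1$
$$R^{-3}\delta\log^42R=\eps R^{-2}\log^42R\ll\eps .$$
For $\delta\le10^{-4}$, the lower bound follows from the same two statements. For $\delta>10^{-4}$ we have $(\eps/\delta)^3\ll\eps$, and (\ref{velocity}) is enough. \qed

\end{document}
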